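\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Thresholds up to Logarithmic Diameter]{Thresholds of Random Cayley Graphs up to Logarithmic Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any group of order $N$ and let $2\le d\le\frac{1-\gamma}{2}\log_2N$, where $\gamma>0$ is fixed. We prove that the Cayley graph of $G$ with $k$ random generators has diameter at most $d$ with high probability as soon as $\sum_{j\le d}\binom kj\ge(1+\varepsilon)N\log N$. For $G=\mathbb Z_2^n$ we prove that this is the exact threshold whenever $d=o(\log N)$.

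When each element is a generator independently with probability $p$, Christofides, Markstr\"om and Savvidou obtained optimal bounds on the threshold for diameters up to order $\sqrt{\log N/\log\log N}$. We extend these bounds to diameters of order $\log N/\log\log N$, and show that this is the correct order. Their general upper bound and their abelian lower bound hold, and are attained, for $d\le(1-\gamma)\log N/\log\log N$, while the upper bound fails at $(1+\gamma)\log N/\log\log N$. Their general lower bound holds in half of this range with $\log(N/d!)$ in place of $\log N$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and a set $S\subseteq G$, the Cayley graph $\Gamma(G;S)$ is the graph on $G$ in which $x$ is joined to $xs$ and $xs^{-1}$ for every $s\in S$. Its diameter is at most $d$ exactly when every element of $G$ is a product of at most $d$ elements of $S\cup S^{-1}$. There are two usual ways of choosing $S$ at random. In the model $\cG(G,p)$, the elements of $G$ belong to $S$ independently with probability $p$. In the model $\cG_k(G)$, we take $S=\{g_1,\ldots,g_k\}$ with the $g_i$ independent and uniform in $G$. Throughout, $N$ is the order of $G$.

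For fixed $d$, the diameter of the binomial random graph on $N$ vertices drops to $d$ when $p^dN^{d-1}$ passes $2\log N$; see \cite{Bollobas}. For Cayley graphs the constant depends on the group. Christofides and Markstr\"om \cite{CM-diam} found its extreme values for $d=2$. Christofides, Markstr\"om and Savvidou \cite{CMS} then proved that it always lies between $2^{-d}$ and $d!$, that it is at least $2^{-d}d!$ for abelian groups, and that all three values occur. Their theorems hold for
\[
2\le d\le(1-\gamma)\sqrt{\frac{\log N}{2\log\log N}},
\]
whereas the question is of interest for diameters up to order $\log N$. More recently, Zhi \cite{Zhi} found the limit law in the critical window for abelian groups of odd order, for fixed $d$.

For larger diameters the known results are less precise. Hermon and Olesker-Taylor \cite{HO} determined the diameter in $\cG_k(G)$ up to a factor $1+o(1)$ when $G$ is abelian, $k/\log N\to\infty$ and $k=N^{o(1)}$. To the same accuracy, they showed that no group has larger diameter than $\mathbb Z_2^n$ when $k-\log_2N$ is of order $k$. These results locate the critical number of products only up to a factor $N^{o(1)}$. For $\mathbb Z_2^n$ the diameter is the covering radius of a random linear code, and its first order behaviour goes back to work of Cohen \cite{Cohen} and Blinovskii \cite{Blinovskii}, among others. The related problem of covering an abelian group by subset sums of unrestricted length was studied by Erd\H{o}s and R\'enyi \cite{ER}; see Ma and Tang \cite{MT} for a recent lower bound.

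Our aim is to carry the precision of \cite{CMS} to these larger diameters. The numbers $\varepsilon,\gamma\in(0,1)$ are fixed, and ``with high probability'' means with probability tending to $1$ as $N\to\infty$, uniformly in the group and in the other parameters. We write
\[
L_N=\frac{\log N}{\log\log N}\qquad\text{and}\qquad b(k,d)=\sum_{j=0}^d\binom kj .
\]

\begin{theorem}\label{T:upper}
Let $G$ be any group of order $N$. With high probability $\Gamma$ has diameter at most $d$ in each of the following cases.
\begin{itemize}
\item[(a)] $\Gamma\in\cG_k(G)$, where $2\le d\le\frac{1-\gamma}{2}\log_2N$ and $b(k,d)\ge(1+\varepsilon)N\log N$.
\item[(b)] $\Gamma\in\cG(G,p)$, where $2\le d\le(1-\gamma)L_N$ and $p^dN^{d-1}\ge(1+\varepsilon)d!\log N$.
\end{itemize}
\end{theorem}

Part (a) reaches all the way to the connectivity threshold. Taking $\gamma$ small, it shows that $(1+\varepsilon)\log_2N$ generators give diameter below $\frac12\log_2N$, while $\mathbb Z_2^n$ cannot be generated by fewer than $\log_2N$ elements.

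We have the following lower bounds for general groups and for abelian groups.

\begin{theorem}\label{T:lower}
Let $G$ be any group of order $N$ and let $2\le d\le\frac{1-\gamma}{2}L_N$. If $p^dN^{d-1}\le(1-\varepsilon)2^{-d}\log(N/d!)$, then with high probability $\Gamma\in\cG(G,p)$ has diameter greater than $d$.
\end{theorem}

\begin{theorem}\label{T:lower-ab}
Let $G$ be any abelian group of order $N$ and let $2\le d\le(1-\gamma)L_N$. If $p^dN^{d-1}\le(1-\varepsilon)2^{-d}d!\log N$, then with high probability $\Gamma\in\cG(G,p)$ has diameter greater than $d$.
\end{theorem}

Note that $\log d!\le(d/L_N)\log N$. So for $d\le\varepsilon L_N/3$ we may replace $\log(N/d!)$ by $\log N$ in Theorem~\ref{T:lower}, by applying it with $\varepsilon/2$. In this range both general bounds of \cite{CMS} therefore hold unchanged.

The next three theorems give bounds in the opposite directions.

\begin{theorem}\label{E:cube}
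There is a constant $c=c(\varepsilon)>0$ such that, for $G=\mathbb Z_2^n$, with high probability $\Gamma$ has diameter greater than $d$ in each of the following cases.
\begin{itemize}
\item[(a)] $\Gamma\in\cG_k(G)$, where $2\le d\le c\log N$ and $b(k,d)\le(1-\varepsilon)N\log N$.
\item[(b)] $\Gamma\in\cG(G,p)$, where $2\le d\le(1-\gamma)L_N$ and $p^dN^{d-1}\le(1-\varepsilon)d!\log N$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{E:ab}
Let $G$ be an abelian group of order $N$ in which $x^2=1$ has at most $\sqrt N$ solutions, and let $2\le d\le(1-\gamma)L_N$. If $p^dN^{d-1}\ge(1+\varepsilon)2^{-d}d!\log N$, then with high probability $\Gamma\in\cG(G,p)$ has diameter at most $d$.
\end{theorem}

This includes the cyclic groups treated in \cite{CMS} and the groups of odd order treated in \cite{Zhi}. For the constant $2^{-d}$ we use the example proposed in \cite{CMS}.

\begin{theorem}\label{E:affine}
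Let $q\equiv3\pmod4$ be a prime and let $G$ be the group of maps $z\mapsto az+b$ of $\mathbb F_q$ with $a$ a non-zero square. Let $2\le d\le\frac{1-\gamma}{2}L_N$. If $p^dN^{d-1}\ge(1+\varepsilon)2^{-d}\log N$, then with high probability $\Gamma\in\cG(G,p)$ has diameter at most $d$.
\end{theorem}

In $\cG(G,p)$ these ranges are best possible. Just beyond them the fluctuations of $|S|$ take over, and Theorems~\ref{T:upper}(b), \ref{E:ab} and~\ref{E:affine} become false even with an arbitrary constant in place of $1+\varepsilon$. This is why we fix the number of generators for larger $d$.

\begin{proposition}\label{P:range}
Fix $C>0$ and let $N$ be large. In each of the following cases, $\Gamma\in\cG(G,p)$ has diameter greater than $d$ with probability at least $1/7$.
\begin{itemize}
\item[(a)] $G=\mathbb Z_2^n$, $d=\lceil(1+\gamma)L_N\rceil$ and $p^dN^{d-1}=Cd!\log N$.
\item[(b)] $G$ is abelian, $d=\lceil(1+\gamma)L_N\rceil$ and $p^dN^{d-1}=C2^{-d}d!\log N$.
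\item[(c)] $G$ is arbitrary, $d=\lceil\frac{1+\gamma}{2}L_N\rceil$ and $p^dN^{d-1}=C2^{-d}\log N$.
\end{itemize}
\end{proposition}

Two gaps remain. The bounds on $p^d$ in Theorems~\ref{T:lower} and~\ref{E:affine} match when $d=o(L_N)$, but when $d$ has order $L_N$ they differ by the factor $\log N/\log(N/d!)$, which is less than $2$. We do not know whether this factor can be removed. Also, when $d>c\log N$, we know that Theorem~\ref{T:upper}(a) is sharp only up to the factor $\log N$, from the trivial requirement $b(k,d)\ge N$ for $\mathbb Z_2^n$.

The proofs in \cite{CMS} apply Janson's inequality after showing that overlaps between the paths to a given vertex are negligible. This is no longer true when the number of generators is a small power of $\log N$. We instead reveal the generators one at a time. For Theorem~\ref{T:upper} we start from the averaging step of Erd\H{o}s and R\'enyi \cite{ER}: when a set is intersected with a random translate of another, the densities multiply in expectation. After taking logarithms this becomes Pascal's recurrence, and we show that the errors form a martingale of small size. For Theorems~\ref{T:lower} and~\ref{T:lower-ab} we place weights on the vertices not yet reached. Their role is similar to that of the equalising coin flips in the semi-random method. We choose them by solving a quadratic minimisation problem, and expansion then shows that their total barely changes.

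The paper is organised as follows. Section~2 lists our tools and reduces everything to $\cG_k(G)$. Section~3 introduces the words and the weights needed for the lower bounds. We prove Theorems~\ref{T:lower}, \ref{T:lower-ab} and~\ref{E:cube} in Section~4, Theorem~\ref{T:upper} in Section~5, and the remaining statements in Section~6. Sections~5 and~6 rely only on Section~2.

\section{Main Tools}

\subsection{Probabilistic Tools}

Besides the inequalities of Markov and Chebyshev, we use three standard results.

\begin{theorem}[Matrix Hoeffding Inequality; see {\cite[Theorem 1.3]{Tropp}}]\label{hoeffding}
Let $X_1,\ldots,X_k$ be independent Hermitian $n\times n$ random matrices with $\E X_i=0$ and $\|X_i\|\le2$. Then for every $u>0$,
\[
\Pr(\|X_1+\cdots+X_k\|\ge u)\le2n\exp\{-u^2/(32k)\}.
\]
\end{theorem}

\begin{theorem}[Bonami's Inequality; see {\cite[Theorem 9.21]{OD}}]\label{bonami}
Let $f$ be a real polynomial of degree at most $d$ in independent uniform signs. Then $\E|f|^r\le\big((r-1)^d\,\E f^2\big)^{r/2}$ for every $r\ge2$.
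\end{theorem}

\begin{lemma}\label{hypergeometric}
A hypergeometric random variable of variance $V$ takes each value with probability $O((1+V)^{-1/2})$.
\end{lemma}

Indeed, such a variable is distributed as a sum of independent Bernoulli variables \cite{VM}. Its characteristic function at $\theta$ therefore has modulus at most $e^{-V(1-\cos\theta)}$, and Fourier inversion gives the lemma.

\subsection{Passing Between the Models}\label{S:models}

If $K$ is a Poisson variable of mean $-N\log(1-p)$, then $K$ independent uniform samples from $G$ contain each element independently with probability $p$. So $\cG(G,p)$ is the same as $\cG_K(G)$.

By monotonicity, in each of our theorems about $\cG(G,p)$ we may assume equality in the condition on $p$. In Theorems~\ref{T:lower} and~\ref{E:affine} we then have
\[
pN\ge\tfrac12N^{1/d}\ge\tfrac12(\log N)^{2/(1-\gamma)},
\]
and in the other four theorems we have
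\[
pN\ge\tfrac{d}{2e}N^{1/d}\ge\tfrac{d}{2e}(\log N)^{1/(1-\gamma)}.
\]
In all cases $d\log N=o(pN)$ and $pN\le d\sqrt{2N\log N}$. Thus $pd\to0$ and $d=o(\sqrt{pN})$, so with high probability $K=(1+o(1/d))pN$. Conditioning on $K$, it suffices to prove these theorems in $\cG_k(G)$, where
\begin{equation}\label{eq:k}
k^d\sim(pN)^d,\qquad d\log N=o(k),\qquad k\le N.
\end{equation}
In particular $d^2=o(k)$, and so $b(k,d)\sim\binom kd\sim k^d/d!$. Hence in Theorems~\ref{T:upper} and~\ref{E:cube}, part (b) follows from part (a) applied with $\varepsilon/2$.

From now on $g_1,\ldots,g_k$ are independent uniform elements of $G$, and $\cF_t$ is the $\sigma$-algebra generated by $g_1,\ldots,g_t$. We always assume that $N$ is large.

\section{The diameter-\texorpdfstring{$d$}{d} words and their matrices}

We treat Theorem~\ref{T:lower} (the \emph{general case}) and Theorem~\ref{T:lower-ab} (the \emph{abelian case}) together. Consider the $2k+1$ formal symbols $1,g_1^{\pm1},\ldots,g_k^{\pm1}$. The symbol $1$ has \emph{index} $0$, and $g_t^{\pm1}$ have index $t$. A \emph{word} of length $m$ is a sequence of $m$ symbols in the general case, and a multiset of $m$ symbols in the abelian case. Its \emph{value} is the corresponding product in $G$. Words have length $d$ unless we say otherwise, so their values are exactly the vertices within distance $d$ of the identity.

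In the general case put $D_m=1$ and $\Lambda=\log(N/d!)$. In the abelian case put $D_m=m!$ and $\Lambda=\log N$. In both cases $\frac12\log N\le\Lambda\le\log N$, and \eqref{eq:k} gives
\begin{equation}\label{eq:count}
(2k)^d/D_d\sim(1-\varepsilon)N\Lambda .
\end{equation}

Call a word \emph{good} if its largest index occurs exactly once, and \emph{bad} otherwise. For $1\le t\le k$, let $W_t$ be the set of good words with largest index $t$, and let $\theta_t=|W_t|/N$. Given $g_1,\ldots,g_{t-1}$, let $r_t(x,g)$ be the number of words in $W_t$ which have value $x$ when $g_t=g$. We record three observations.

\begin{itemize}
\item[(O1)] Give some of the symbols weights $y_i\in[0,2]$ with sum $s$, and weight a word by the product of the weights of its symbols. Then the total weight $h_m$ of the words of length $m$ in these symbols is at most $(s+2m)^m/D_m$.

For sequences $h_m=s^m$. For multisets, in multi-index notation,
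\[
mh_m=\sum_{|\alpha|=m-1}y^\alpha\sum_i(\alpha_i+1)y_i\le(s+2(m-1))h_{m-1},
\]
and the claim follows by induction.

\item[(O2)] We have $\sum_t\theta_t\le(1-\varepsilon+o(1))\Lambda$ and $\max_t\theta_t=O(d\log N/k)=o(1)$.

Indeed, by (O1) there are at most $(2k+1+2d)^d/D_d$ words, and $|W_t|\le2d(2k+2d)^{d-1}/D_d$. Now use \eqref{eq:k} and \eqref{eq:count}.

\item[(O3)] Every row and column of $r_t$ has sum $\theta_tN$, since the value of a word in $W_t$ is a bijective function of $g_t$.
\end{itemize}

For a matrix $r$ with constant row and column sums, let $\sigma(r)$ be its operator norm on the vectors with sum zero. The first step in the next proof is the matrix concentration proof of the Alon--Roichman theorem \cite{AR}, as in \cite{CM-exp}.

\begin{lemma}\label{spectral}
There is a deterministic $\sigma\ge1$ with $k\sigma^2\le N^{2+o(1)}e^{-\Lambda}$ such that, with high probability, $\sigma(r_t)\le\sigma$ for all $t\le k$.
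\end{lemma}

\begin{proof}
Identify vectors with elements of the group algebra, and let $V$ be the ideal of elements with coefficient sum zero. Left multiplication by $g_i+g_i^{-1}$ on $V$ is Hermitian, with mean zero and norm at most $2$. Put $u=10\sqrt{k\log N}$ and $a_t=1+\sum_{i<t}(g_i+g_i^{-1})$. By Theorem~\ref{hoeffding} and a union bound, with high probability left multiplication by $a_t$ has norm at most $1+u$ on $V$ for every $t\le k$. Assume this. The same bound holds for right multiplication, since the isometry induced by $g\mapsto g^{-1}$ interchanges the two.

Below, $C$ denotes an absolute constant which may change from line to line. Since $d=o(\log N)$, we have $(C\log N/d)^d=N^{o(1)}$.

In the general case, $r_t$ is the matrix of the linear map
\[
g\mapsto\sum_{i=0}^{d-1}a_t^i(g+g^{-1})a_t^{d-1-i}.
\]
So we can take $\sigma=2d(1+u)^{d-1}$. As $k^d\le N\log N$ and $d^d\le e^dd!$, we get
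\[
k\sigma^2\le(Ck\log N)^d\le N^{1+o(1)}d!=N^{2+o(1)}e^{-\Lambda}.
\]

In the abelian case, $r_t$ is the matrix of $g\mapsto(g+g^{-1})b_t$, where $b_t$ is the sum of the values of the words of length $d-1$ with all indices less than $t$. For a non-trivial character $\chi$, the eigenvalue $\chi(b_t)$ is the coefficient of $z^{d-1}$ in
\[
F(z)=\frac1{1-z}\prod_{i<t}\frac1{(1-z\chi(g_i))(1-z\chi(g_i^{-1}))}.
\]
We have $|\chi(a_t)|\le1+u$, and $|\log(1-w)+w|\le|w|^2$ for $|w|\le1/2$. So on the circle $|z|=d/u$,
\[
|F(z)|\le\exp\{(1+u)|z|+2k|z|^2\}\le C^d.
\]
By Cauchy's estimate we can take $\sigma=C^d(u/d)^{d-1}$. As $k^d\le d^dN\log N$, we get
\[
k\sigma^2\le(Ck\log N/d^2)^d\le N^{1+o(1)}=N^{2+o(1)}e^{-\Lambda}.\qedhere
\]
\end{proof}

The following lemma tells us how to update the weights when a generator is revealed. We write $\E_x$ and $\E_g$ for averages over $G$.

\begin{lemma}\label{weights}
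Let $r$ be a $G\times G$ matrix of non-negative integers with all row and column sums equal to $\theta N$, where $\theta\le1/2$. Let $\sigma,\Omega\ge1$, suppose that $\sigma(r)\le\sigma$, and put $v=2\sigma^2\Omega/N^2$. Then for every $\omega:G\to[0,\Omega]$ with $\E_x\omega(x)\le2$ there is a function $\psi:G\times G\to[0,(1-\theta)^{-1}]$ such that
\begin{itemize}
\item[(a)] $\psi(x,g)=0$ whenever $r(x,g)\ge1$;
\item[(b)] $\E_g\psi(x,g)=1$ for every $x$;
\item[(c)] for uniform $g$, the variance of $\E_x\omega(x)\psi(x,g)$ is $O(v\log N+\theta\sqrt v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the functions $\phi:G\times G\to[0,1]$ which equal $1$ wherever $r\ge1$ and satisfy $\E_g\phi(x,g)=\theta$ for all $x$. They form a compact set, which is non-empty because each row of $r$ has at most $\theta N$ non-zero entries. Put
\[
h(g)=\E_x\,\omega(x)(\phi(x,g)-\theta),
\]
so that $\E_gh=0$ and $-2\theta\le h\le2$. Choose $\phi$ to minimise $\E_gh^2$, and let $\psi=(1-\phi)/(1-\theta)$. Then (a) and (b) hold, and the variance in (c) is at most $4\E_gh^2$.

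Fix $s\ge0$, and let $B=\{g:h(g)>s\}$ and $\beta=|B|/N$. Let $A$ be the set of those $x$ for which $\phi(x,g)\le r(x,g)$ for all $g\in B$. Suppose that $x\notin A$ and $\omega(x)>0$. Then some $g\in B$ has $r(x,g)=0<\phi(x,g)$. If some $g'\notin B$ had $\phi(x,g')<1$, we could move a small amount from $\phi(x,g)$ to $\phi(x,g')$. As $h(g)>h(g')$, this would decrease $\E_gh^2$. So $\phi(x,\cdot)=1$ outside $B$, and
\[
\E_g1_B(g)(\phi(x,g)-\theta)=-(1-\beta)(1-\theta)\le0.
\]
The matrix with entries $r(x,g)-\theta$ has operator norm $\sigma(r)$. Therefore
\[
\E_g1_Bh\le\E_x\E_g1_A(x)\omega(x)\big(r(x,g)-\theta\big)1_B(g)\le\frac{\sigma}{N^2}\sqrt{2\Omega N}\sqrt{\beta N}=\sqrt{v\beta}.
\]

Taking $s=0$ gives $\E_gh^-=\E_gh^+\le\sqrt v$, and so $\E_g(h^-)^2\le2\theta\sqrt v$. For $s>0$ we get $s\beta\le\sqrt{v\beta}$, that is, $\beta\le v/s^2$. Since $v\ge N^{-2}$,
\[
\E_g(h^+)^2\le\int_0^22s\min\{1,v/s^2\}\,ds\le N^{-2}+2v\log(2N)=O(v\log N).\qedhere
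\]
\end{proof}

\section{Proofs of Theorems~\ref{T:lower}, \ref{T:lower-ab}, and~\ref{E:cube}}

\begin{proof}[Proof of Theorems~\ref{T:lower} and~\ref{T:lower-ab}]
Let $m_t=(1-\theta_t)^{-1}$ and $\Omega=\prod_tm_t$. By (O2) we have $\Omega\le e^{(1-\varepsilon+o(1))\Lambda}$. With $\sigma$ as in Lemma~\ref{spectral} and $v=2\sigma^2\Omega/N^2$, it follows that
\[
kv\le N^{o(1)}e^{-\varepsilon\Lambda}\le N^{-\varepsilon/3}.
\]

We define weights $\omega_t:G\to[0,\Omega]$ and their means $Z_t=\E_x\omega_t(x)$ by
\[
\omega_0(x)=1,\qquad\omega_t(x)=\omega_{t-1}(x)\psi_t(x,g_t).
\]
Here $\psi_t$ is given by Lemma~\ref{weights} applied to $r_t$ and $\omega_{t-1}$, until the first time that $Z_{t-1}>2$ or $\sigma(r_t)>\sigma$. At that time we say that the process \emph{stops}, and from then on we take $\psi_t=1$. In either case $\psi_t$ is determined by $g_1,\ldots,g_{t-1}$, is at most $m_t$, and has all row means equal to $1$.

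Thus $(Z_t)$ is a martingale with $Z_0=1$, and
\[
\Var(Z_k)=O\Big(kv\log N+\sqrt v\sum_t\theta_t\Big)=o(1).
\]
So with high probability $1/2\le Z_k\le2$. Stopping because $Z_{t-1}>2$ would leave $Z_k>2$. Together with Lemma~\ref{spectral}, this shows that with high probability the process never stops. Hence with high probability the total weight $\sum_x\omega_k(x)$ is at least $N/2$, and $\omega_k$ vanishes at the value of every good word.

It remains to bound the weight on the values of bad words. Let $w$ be a word and let $I$ be the set of its non-zero indices. For every $x$,
\[
\omega_k(x)\le\prod_{t\in I}m_t\prod_{t\notin I}\psi_t(x,g_t).
\]
Fix the generators $g_t$ with $t\in I$. This fixes the value $x$ of $w$. Averaging over the other generators in decreasing order of index, we see that the second product has expectation $1$. So the expectation of $\omega_k$ at the value of $w$ is at most $\prod_{t\in I}m_t$.

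We sum this using (O1), giving weight $m_t\in[1,2]$ to $g_t^{\pm1}$ and weight $1$ to the symbol $1$. Since $m_t\le1+2\theta_t$, the symbols of index at most $t$ have total weight at most $2t+1+4\log N$. A bad word with largest index $t\ge1$ is obtained by inserting two symbols of index $t$ into a word of length $d-2$ in these symbols. These bad words therefore have total weight at most
\[
12d(d-1)(2t+5\log N)^{d-2}/D_d .
\]
Sum over $t$, and add $1$ for the word with all indices zero. By \eqref{eq:k} and \eqref{eq:count}, the expected sum of $\omega_k$ over the values of bad words is at most
\[
1+\frac{6d(2k+2+5\log N)^{d-1}}{D_d}=1+O\Big(\frac{dN\log N}{k}\Big)=o(N).
\]
By Markov's inequality, with high probability this sum is less than $N/2$. Some vertex is then the value of no word, and so lies at distance greater than $d$ from the identity.
\end{proof}

For $\mathbb Z_2^n$ we can go further, by revealing coordinates instead of generators. Once all but a bounded number of coordinates are known, a typical vertex has only $O(\log N)$ possible representations left, and these are linearly independent.

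\begin{proof}[Proof of Theorem~\ref{E:cube}]
By Section~\ref{S:models} it is enough to prove (a). Let $B\subseteq\mathbb F_2^k$ be the set of vectors with at most $d$ non-zero entries, and let $\lambda=|B|/N\le(1-\varepsilon)\log N$. The vertices within distance $d$ of $0$ form the image of $B$ under the map $w\mapsto\sum_iw_ig_i$, so we may assume that $\lambda\ge1$.

Choose $\delta>0$ and $q=2^s$, depending only on $\varepsilon$, such that
\[
(1+\delta)(1-\varepsilon)\,q\log\frac q{q-1}\le1-\frac\varepsilon2 .
\]
Let $R=4q+4$, and choose $c$ so that $R^{dR/2}\le N^{\varepsilon/4}$ whenever $d\le c\log N$. Write $\sum_iw_ig_i=(H_1w,H_2w)$, where $H_1$ and $H_2$ are independent uniform linear maps to $\mathbb F_2^{n-s}$ and $\mathbb F_2^s$. For non-zero $x\in\mathbb F_2^{n-s}$, let $B_x=\{w\in B:H_1w=x\}$. Call a pair $(x,y)$ of distinct non-zero vectors \emph{dependent} if $B_x\cup B_y$ is linearly dependent.

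We first bound the probability that a given pair is dependent. A minimal dependent subset of $B_x\cup B_y$ sums to zero. As $x$ and $y$ are linearly independent, its size $r$ is even, and so $r\ge4$. Let $P_r$ be the probability that $r$ independent uniform elements of $B$ sum to zero. Then $B$ has at most $|B|^rP_r/r!$ minimal dependent subsets of size $r$. Each has rank $r-1$, and so lies in $B_x\cup B_y$ with probability at most $(2q/N)^{r-1}$. Hence
\begin{equation}\label{eq:dep}
\Pr((x,y)\text{ is dependent})\le N\sum_{r\ge4\text{ even}}\frac{(2q\lambda)^r}{r!}P_r .
\end{equation}
Now $P_r=\E f^r$, where $f(\zeta)=|B|^{-1}\sum_{w\in B}(-1)^{w\cdot\zeta}$ and $\zeta$ is uniform in $\mathbb F_2^k$. This is a polynomial of degree at most $d$ in the signs $(-1)^{\zeta_i}$, with $|f|\le1$ and $\E f^2=1/|B|\le1/N$. By Theorem~\ref{bonami}, $P_r\le N^{\varepsilon/4-r/2}$ for $4\le r\le R$. For even $r>R$ we have $P_r\le P_R\le N^{\varepsilon/4-2q-2}$. So the right side of \eqref{eq:dep} is at most
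\[
R(2q\lambda)^RN^{\varepsilon/4-1}+e^{2q\lambda}N^{\varepsilon/4-2q-1}\le N^{-1+\varepsilon/3}.
\]
By Markov's inequality, with high probability there are at most $N^{1+2\varepsilon/5}$ dependent pairs. Fix an $H_1$ with this property.

Let $I$ be the set of non-zero $x$ such that $B_x$ is linearly independent and $|B_x|\le(1+\delta)q\lambda$. Only $o(N)$ vectors fail the first condition, since each such vector lies in at least $N/q-2$ dependent pairs. At most $N/((1+\delta)q)$ fail the second. So $|I|\ge c'N$ for some $c'=c'(\varepsilon)>0$.

For $x\in I$, let $E_x$ be the event that $H_2w\ne0$ for all $w\in B_x$. This says that $(x,0)$ is at distance greater than $d$ from $0$. We have
\[
\Pr(E_x)=(1-1/q)^{|B_x|}\ge N^{-1+\varepsilon/2},
\]
and for $x\ne y$ the events $E_x$ and $E_y$ are independent unless $(x,y)$ is dependent. Thus $X=\sum_{x\in I}1_{E_x}/\Pr(E_x)$ has mean $|I|$ and
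\[
\Var(X)\le(N+N^{1+2\varepsilon/5})N^{1-\varepsilon/2}=o(N^2).
\]
By Chebyshev's inequality, $X>0$ with high probability.
\end{proof}

\section{Proof of Theorem~\ref{T:upper}}

Again it is enough to prove (a). We may assume that $k$ is the least integer with $b(k,d)\ge(1+\varepsilon)N\log N$. Since $b(k,d)\le2b(k-1,d)$, the number $\lambda=b(k,d)/N$ is then at most $4\log N$.

For $0\le t\le k$ and $0\le j\le d$, let $A_{t,j}$ be the set of products $g_{i_1}\cdots g_{i_m}$ with $i_1<\cdots<i_m\le t$ and $0\le m\le j$. We will show that $A_{k,d}=G$ with high probability. Put $\lambda_{t,j}=b(t,j)/N$. For $t,j\ge1$ put $\mu_{t,j}=\lambda_{t-1,j-1}$, and note that
\[
A_{t,j}=A_{t-1,j}\cup A_{t-1,j-1}g_t\qquad\text{and}\qquad\lambda_{t,j}=\lambda_{t-1,j}+\mu_{t,j}\ge2\mu_{t,j}.
\]

\begin{lemma}\label{pascal}
There are non-negative $\cF_t$-measurable random variables $Y_{t,j}$, with $Y_{t,0}=Y_{0,j}=1/N$, such that
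\begin{equation}\label{eq:uncovered}
1-|A_{t,j}|/N\le e^{-Y_{t,j}}
\end{equation}
and such that the following holds for $t,j\ge1$. Writing $y=Y_{t-1,j-1}$, $z=Y_{t-1,j}$ and $\xi_{t,j}=Y_{t,j}-y-z$, we have
\begin{itemize}
\item[(a)] $\E(\xi_{t,j}\mid\cF_{t-1})=0$ and $-y\le\xi_{t,j}\le1$;
\item[(b)] $y+\xi_{t,j}\le-\log(1-ye^z)$ whenever $ye^z<1$.
\end{itemize}
\end{lemma}

\begin{proof}
The boundary values satisfy \eqref{eq:uncovered}. We use induction on $t$, and condition on $\cF_{t-1}$. By \eqref{eq:uncovered} there are functions $f,h:G\to[0,1]$ with means $e^{-z}$ and $e^{-y}$, which equal $1$ outside $A_{t-1,j}$ and outside $A_{t-1,j-1}$ respectively. Define $\Delta\in[0,\infty]$ by
\[
e^{-z-\Delta}=\frac1N\sum_{x\in G}f(x)h(xg_t^{-1}).
\]
The right side is at least $1-|A_{t,j}|/N$. It is also at least $e^{-z}-(1-e^{-y})\ge e^{-z}-y$, so $e^{-\Delta}\ge1-ye^z$.

Averaging over $g_t$ gives $\E e^{-\Delta}=e^{-y}$. Since $\min\{\Delta,y+1\}\ge y+1-e^{y-\Delta}$, we get $\E\min\{\Delta,y+1\}\ge y$. By continuity there is a $\tau\in[0,y+1]$ with $\E\min\{\Delta,\tau\}=y$. Then $Y_{t,j}=z+\min\{\Delta,\tau\}$ has all the required properties.
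\end{proof}

From (a), and in particular from $(\xi_{t,j}+y)(1-\xi_{t,j})\ge0$, we obtain
\begin{equation}\label{eq:moments}
\E Y_{t,j}=\lambda_{t,j},\qquad\E|\xi_{t,j}|=2\E\xi_{t,j}^+\le2,\qquad\E(\xi_{t,j}^2\mid\cF_{t-1})\le Y_{t-1,j-1}.
\end{equation}
Also $|A_{t,j}|\le b(t,j)$, so \eqref{eq:uncovered} gives
\begin{equation}\label{eq:small}
Y_{t,j}\le2\lambda_{t,j}\qquad\text{whenever }\lambda_{t,j}\le1/2 .
\end{equation}
Solving the recurrence for $Y_{t,j}-\lambda_{t,j}$, we find that
\begin{equation}\label{eq:sum}
\frac{Y_{k,d}}\lambda-1=\sum_{t=1}^k\sum_{j=1}^dc_{t,j}\xi_{t,j},\qquad\text{where }c_{t,j}=\frac1\lambda\binom{k-t}{d-j}.
\end{equation}
It suffices to show that this sum tends to $0$ in probability. For then $Y_{k,d}>\log N$ with high probability, and \eqref{eq:uncovered} forces $A_{k,d}=G$.

To understand the coefficients, choose $T$ uniformly among the subsets of $\{1,\ldots,k\}$ of size at most $d$, and let $J_t=d-|\{i\in T:i>t\}|$. Then
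\begin{equation}\label{eq:path}
\Pr(J_t=j)=c_{t,j}\lambda_{t,j}\qquad\text{and}\qquad\Pr(J_t=j,\ t\in T)=c_{t,j}\mu_{t,j}.
\end{equation}
If $t<t'$ are consecutive elements of $T$, then $J_{t'}=J_t+1$, so $\mu_{t',J_{t'}}\ge\lambda_{t,J_t}$. Hence, as $t$ runs through $T$, both $\lambda_{t,J_t}$ and $\mu_{t,J_t}$ at least double at each step.

Fix a small $\eta>0$. Call the pair $(t,j)$ \emph{early} if $\lambda_{t,j}\le\eta$, \emph{late} if $\mu_{t,j}\ge1/\eta$, and \emph{critical} otherwise.

For an early pair, \eqref{eq:small} gives $y\le2\mu_{t,j}$ and $z\le2\lambda_{t,j}$ in the notation of Lemma~\ref{pascal}. Part (b) of the lemma gives $\xi_{t,j}^+=O(y(y+z))$, and so $\E|\xi_{t,j}|=O(\mu_{t,j}\lambda_{t,j})$. By \eqref{eq:path} and the doubling property,
\[
\sum_{\text{early}}c_{t,j}\E|\xi_{t,j}|=O\bigg(\E\sum_{\substack{t\in T\\(t,J_t)\text{ early}}}\lambda_{t,J_t}\bigg)=O(\eta).
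\]
In the same way, \eqref{eq:moments} gives
\[
\sum_{\text{late}}c_{t,j}\E|\xi_{t,j}|\le2\,\E\sum_{\substack{t\in T\\(t,J_t)\text{ late}}}\frac1{\mu_{t,J_t}}\le4\eta .
\]
As $\eta$ is arbitrary, it remains to show that for fixed $\eta$ the critical part of \eqref{eq:sum} tends to $0$ in probability.

Among the critical pairs $(t,J_t)$ with $t\in T$, all but the first have $\eta<\mu_{t,J_t}<1/\eta$. So there are at most $M=2\log_2(1/\eta)+2$ of them, and the sum of $c_{t,j}\mu_{t,j}$ over all critical pairs is at most $M$. Put $\rho_{t,j}=\E\xi_{t,j}^2/\mu_{t,j}$, which is at most $1$ by \eqref{eq:moments}. From now on all sums are over critical pairs. Orthogonality of martingale differences and the Cauchy--Schwarz inequality give
\[
\E\Big(\sum_{t,j}c_{t,j}\xi_{t,j}\Big)^2\le\sum_t\Big(\sum_jc_{t,j}\mu_{t,j}\Big)\Big(\sum_jc_{t,j}\rho_{t,j}\Big)\le M\max_t\sum_jc_{t,j}\rho_{t,j}.
\]
Fix a large $Q$ and a small $\delta>0$. For each $t$ we split the last sum into three parts, recalling from \eqref{eq:path} that $\sum_jc_{t,j}\lambda_{t,j}\le1$.

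\emph{Terms with $\lambda_{t,j}>Q$.} These contribute at most $1/Q$.

\emph{Terms with $\lambda_{t,j}\le Q$ and $\mu_{t,j}\le\delta$.} Here $y\le2\mu_{t,j}$ by \eqref{eq:small}. By Markov's inequality, the event $e^z>\delta^{-1/4}$ has probability at most $4Q/\log(1/\delta)$. On this event we bound the conditional variance of $\xi_{t,j}$ by $y$. Outside it $ye^z\le1/2$, so Lemma~\ref{pascal} gives $0\le y+\xi_{t,j}\le4\mu_{t,j}\delta^{-1/4}$, and the conditional variance is at most $16\mu_{t,j}\sqrt\delta$. Since $\sum_jc_{t,j}\le1/\eta$, these terms contribute at most
\[
\frac1\eta\Big(\frac{8Q}{\log(1/\delta)}+16\sqrt\delta\Big).
\]

\emph{Terms with $\lambda_{t,j}\le Q$ and $\mu_{t,j}>\delta$.} Here implied constants may depend on $Q$, $\delta$ and $\gamma$. If there is such a term, then $2^t\ge\delta N$, so $t\ge\log_2N-O(1)$. As $d\le\frac{1-\gamma}2\log_2N$, we have $t\ge2d$ and, for $1\le i\le d$,
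\begin{equation}\label{eq:ratio}
\frac{b(t,i)}{b(t,i-1)}\ge\frac{t-i+1}{i}\ge1+\gamma .
\end{equation}
So for each $t$ there are $O(1)$ such terms, and each of them has
\[
\binom tj\ge\frac{\gamma}{1+\gamma}b(t,j)\ge\frac{\gamma\delta N}2 .
\]
For $i=j$ the left side of \eqref{eq:ratio} is at most $Q/\delta$. Thus $t=O(d)$, and so $\log N=O(d)$. Since $(k/d)^d\le b(k,d)\le N^2$, we also get $k=O(d)$. Therefore $t$, $d$ and $k-d$ all have order $k$. Now
\[
c_{t,j}=O\left(\binom tj\binom{k-t}{d-j}\Big/\binom kd\right),
\]
and the ratio on the right is a point probability of a hypergeometric distribution. Its variance is $t(k-t)d(k-d)/(k^2(k-1))$, which has order $k-t$. So $c_{t,j}=O((1+k-t)^{-1/2})$ by Lemma~\ref{hypergeometric}. We also have $c_{t,j}\le2^{k-t}/\log N$ from the definition. Using the first bound if $k-t\ge\log\log N$ and the second otherwise, we see that these terms contribute $O((\log\log N)^{-1/2})$.

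Letting $N\to\infty$, then $\delta\to0$, and then $Q\to\infty$, we conclude that $\max_t\sum_jc_{t,j}\rho_{t,j}\to0$. This completes the proof.\qed

\section{Proofs of Theorems~\ref{E:ab} and~\ref{E:affine} and Proposition~\ref{P:range}}

In this section a \emph{word} is a formal product $g_{i_1}^{\pm1}\cdots g_{i_d}^{\pm1}$ with distinct indices, and its \emph{support} is $\{i_1,\ldots,i_d\}$. Inside probabilities we identify a word with its value. We need a substitute for Janson's inequality in $\cG_k(G)$. Its proof follows the scheme of Boppana and Spencer \cite{BS}, with an estimate in the style of the local lemma replacing the correlation inequality.

\begin{lemma}\label{janson}
Let $x\in G$ and let $W$ be a set of words in which each index occurs at most $\theta N$ times. Suppose that for every $w\in W$,
\[
\sum_{w'}\Pr(w=w'=x)\le\frac{\delta}{2^dN},
\]
where the sum is over the other words of $W$ with the same support as $w$. If $2\theta+\delta\le1$, then the probability that no word of $W$ has value $x$ is at most $\exp\{-(1-2\theta-\delta)|W|/N\}$.
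\end{lemma}

\begin{proof}
For $F\subseteq W$, let $B(F)$ be the event that no word of $F$ has value $x$, and let $P(F)$ be its probability. Write $F-s$ for the set of words in $F$ which avoid the index $s$. A word containing $s$ is uniform in $G$ given all generators other than $g_s$. So a union bound gives
\begin{equation}\label{eq:delete}
P(F)\ge(1-\theta)P(F-s)\ge\tfrac12P(F-s).
\end{equation}
Let $w\in W\setminus F$ and let $s$ be an index of $w$. Then
\[
\Pr(w=x,\ B(F))\ge\frac{P(F-s)}N-\sum_{\substack{w'\in F\\w'\text{ contains }s}}\Pr(w=w'=x,\ B(F-s)).
\]
Suppose that $w'$ has an index $s'$ which is not in $w$. Given the other generators, the equations $w=w'=x$ determine first $g_s$ and then $g_{s'}$. So the corresponding term is at most $P(F-s-s')/N^2\le2P(F-s)/N^2$. If instead $w'$ has the same support as $w$, we delete from $F$ all words meeting this support. By independence and \eqref{eq:delete}, the term is at most $2^d\Pr(w=w'=x)P(F-s)$. Altogether,
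\[
P(F)-P(F\cup\{w\})\ge\frac{1-2\theta-\delta}NP(F-s)\ge\frac{1-2\theta-\delta}NP(F).
\]
The lemma follows by adding the words of $W$ one at a time.
\end{proof}

In our applications $|W|=O(N\log N)$ and all indices occur equally often. By \eqref{eq:k} we can therefore take $\theta=O(d\log N/k)=o(1)$.

\begin{proof}[Proof of Theorem~\ref{E:ab}]
Write $G$ additively. If $2x\ne0$, let $W$ consist of all words with increasing indices, so that $|W|=2^d\binom kd\sim(1+\varepsilon)N\log N$. If $2x=0$, keep only the half of these whose first sign is positive.

Two distinct words with the same support can be written as $u+v$ and $u-v$, where $u$ collects the terms on which their signs agree. If $u$ has no terms, then $2x\ne0$ and the two words cannot both equal $x$. Otherwise $u$ and $v$ are independent and uniform, and
\[
\Pr(u+v=u-v=x)=\Pr(2v=0)/N\le N^{-3/2}.
\]
So Lemma~\ref{janson} applies with $\delta=4^d/\sqrt N=o(1)$. The expected number of vertices at distance greater than $d$ from $0$ is thus at most
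\[
N\cdot N^{-(1+\varepsilon)+o(1)}+\sqrt N\cdot N^{-(1+\varepsilon)/2+o(1)}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E:affine}]
Let $m=(q-1)/2$, so that $m$ is odd and $N=mq$. Let $W$ be the set of all words. Then $|W|=2^dd!\binom kd\sim(1+\varepsilon)N\log N$. We claim that if $x\ne1$ and $w,w'$ are distinct words with the same support, then
\begin{equation}\label{eq:affine}
\Pr(w=w'=x)\le\frac2{mN}.
\end{equation}
Since $d!\le N^{(1-\gamma)/2}$, Lemma~\ref{janson} then applies with $\delta=2\cdot4^dd!/m=o(1)$. So each vertex is at distance greater than $d$ from the identity with probability at most $N^{-1-\varepsilon+o(1)}$, which proves the theorem.

To prove \eqref{eq:affine}, relabel and invert generators so that $w=g_1\cdots g_d$. Write $g_i(z)=a_iz+b_i$, $x(z)=\alpha z+\beta$ and $c_i=a_1\cdots a_{i-1}$. Then
\[
w(z)=c_{d+1}z+\sum_{i=1}^dc_ib_i .
\]
The constant term of $w'$ is $\sum_ic_i'b_i$, where the $c_i'$ are non-zero and depend only on $a_1,\ldots,a_d$. As $-1$ is not a square, $c_i'$ is a square exactly when $g_i$ has exponent $+1$ in $w'$.

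Condition on the event $c_{d+1}=\alpha$, which has probability $1/m$. Then $c_1=1$, while $c_2,\ldots,c_d$ are independent uniform non-zero squares. If the vectors $c=(c_1,\ldots,c_d)$ and $c'$ are linearly independent, the probability over the $b_i$ that both constant terms equal $\beta$ is $q^{-2}$. Otherwise this probability is at most $1/q$, and $w=w'=x$ is possible only if
\[
c'=uc\text{ for some }u\text{ with }u\beta=\beta,\quad\text{and}\quad w'\text{ has leading coefficient }\alpha .
\]
We show that this event has conditional probability at most $1/m$. Note that it forces all exponents in $w'$ to be equal.

If $\alpha=1$, then $\beta\ne0$ and so $u=1$. The exponents are then positive, and $w'=g_{\pi(1)}\cdots g_{\pi(d)}$ for a non-identity permutation $\pi$. For the least $i$ with $\pi(i)\ne i$ we get $c_{\pi(i)}=c'_{\pi(i)}=c_i$, which has probability $1/m$.

If $\alpha\ne1$, then $\alpha^{-1}\ne\alpha$, so again the exponents are positive. As $w'\ne w$, some $g_i$ is immediately followed in $w'$ by a $g_j$ with $j\ne i+1$. Then $c_j'=c_i'a_i$, and so $c_j=c_{i+1}$. This is impossible if $(j,i+1)=(1,d+1)$, and otherwise has probability $1/m$.

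Hence $\Pr(w=w'=x)\le\frac1m\big(\frac1{q^2}+\frac1{mq}\big)$, which gives \eqref{eq:affine}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:range}]
Let $\kappa=pN$. Then $\kappa=(\log N)^{a+o(1)}$, where $a=1+\frac1{1+\gamma}\in(\frac32,2)$ in cases (a) and (b), and $a=\frac2{1+\gamma}\in(1,2)$ in case (c). In each case $d/\sqrt\kappa$ exceeds a fixed positive power of $\log N$. Let $k=\lfloor\kappa-\sqrt\kappa\rfloor-1$. By the central limit theorem, the Poisson variable $K$ of Section~\ref{S:models} is at most $k$ with probability tending to $0.158\ldots>1/7$.

Suppose that $K\le k$. A ball of radius $d$ then has at most $b(k,d)\le(ek/d)^d$ vertices in case (a), and at most $(2k+1)^d$ in case (c). In case (b) its size is at most the number of points of $\mathbb Z^k$ with $\ell^1$-norm at most $d$. With $z=d/(2k)$, this is at most
\[
z^{-d}\Big(\frac{1+z}{1-z}\Big)^k=\Big(\frac{2ek}d\Big)^de^{O(d^3/k^2)}\sim\Big(\frac{2ek}d\Big)^d.
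\]
We have $(k+1)^d\le\kappa^de^{-d/\sqrt\kappa}$ and $d!\le ed(d/e)^d$. So in all three cases the ball has $O(dN\log N\cdot e^{-d/\sqrt\kappa})=o(N)$ vertices, and the diameter is greater than $d$.
\end{proof}

\end{document}
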